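\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bG}{\mathbf G}
\newcommand{\bg}{\mathbf g}
\newcommand{\bP}{\mathbf P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
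\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Smooth Coulomb branches, orbits and stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Nakajima asked whether the Coulomb branch of a gauge theory is smooth exactly when its Higgs branch is trivial. We answer both halves of this question for theories of cotangent type. Smoothness always forces the Higgs branch to be trivial. The other implication fails even for faithful representations, because disconnected stabilizers produce singularities. For the degree one part of a graded reductive Lie algebra, we prove that they are the only obstruction.
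\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group with maximal torus $T$ and Weyl group $W$, and put $\ft=\Lie(T)$. To a finite-dimensional representation $N$ of $G$ one attaches two affine Poisson varieties. The Higgs branch is $\mu^{-1}(0)/\!\!/G$, where $\mu$ is the moment map of $T^*N$. The Coulomb branch $\cM(G,N)$ was defined by Braverman, Finkelberg and Nakajima \cite{BFN}.

In this paper we study when $\cM(G,N)$ is smooth. Nakajima \cite[Question 2.2]{Nak} asked whether it is smooth whenever the Higgs branch consists only of the fixed vectors $(T^*N)^G$, and whether the converse holds.

\subsection{Main results}

We first prove the converse, with no assumptions on $(G,N)$.

\begin{theorem}\label{thm:higgs}
If $\cM(G,N)$ is smooth, then the Higgs branch consists only of $(T^*N)^G$. If moreover $N^G=0$, then $G$ has finitely many orbits on $N$.
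\end{theorem}

There is a second obstruction, which the points of the Higgs branch do not detect. We say that $G$ \emph{contains the scalars} if some central cocharacter $z$ of $G$ acts on $N$ with weight one.

\begin{theorem}\label{thm:generic}
Suppose that $G$ contains the scalars and that $f\in\C[N]$ is a semi-invariant such that $\{f\ne0\}$ is a single orbit $G/H$. If $\cM(G,N)$ is smooth, then $H$ is connected.
\end{theorem}

\begin{example}
For $m\ge1$, the group $\SO_{2m+1}\times\C^\times$ acts faithfully on $\C^{2m+1}$ with three orbits. Its Higgs branch is a point by Proposition \ref{prop:finite}. The generic stabilizer is $\mathrm O_{2m}$, so the Coulomb branch is singular.
\end{example}

Thus the first half of Nakajima's question has a negative answer, even for faithful representations. (Without faithfulness this is clear: $\C^\times$ acting on $\C$ with weight $n$ has Coulomb branch $\C^2/(\Z/n)$, see \cite[Section 3]{Nak}.) Our main result is a corrected criterion. It applies to the pairs that we call \emph{admissible}, a condition on semi-invariants given in Definition \ref{def:adm}.

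\begin{theorem}\label{thm:main}
Let $(G,N)$ be admissible. Then $\cM(G,N)$ is smooth if and only if $G$ has finitely many orbits on $N$ and all their stabilizers are connected.
\end{theorem}

All pairs coming from graded reductive Lie algebras are admissible, and we obtain the following.

\begin{theorem}\label{thm:graded}
Let $\bG$ be a connected reductive group and let $\bg=\bigoplus_k\bg_k$ be the grading of its Lie algebra by a cocharacter $z$. Put $G=Z_{\bG}(z)$. Then $\cM(G,\bg_1)$ is smooth if and only if every element of $\bg_1$ has connected stabilizer in $G$.
\end{theorem}

For instance, a linear quiver ending in a symplectic node has a smooth Coulomb branch for every dimension vector, while an orthogonal node of dimension at least two makes it singular (Example \ref{ex:chains}).

\subsection{Relation to earlier work}

Smoothness has been understood mainly in cases where the Coulomb branch has a second description. For $N=0$ it is a universal centralizer \cite{BFM}, and for tori and groups of rank one it has explicit equations \cite{BFN}. For unframed Dynkin quivers it is a space of based rational maps \cite{BFN3}, and this is how Nakajima checked his question for them. Quivers of finite type and of affine type $A$ are treated in \cite{MW,NT}, and further quivers in \cite{Wee}. We do not use a second description.

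For general $(G,N)$, Bellamy \cite{Bel} proved that $\cM(G,N)$ has symplectic singularities. Webster \cite{Web2} reduced the classification of its symplectic leaves to that of the zero-dimensional leaves of smaller theories, and began a comparison with Higgs branches. He determines the zero-dimensional leaves for theories that are good or ugly in the sense of Gaiotto and Witten, and observes that a bad theory may or may not have them. We rely on his reduction, and our arguments apply to bad theories as well. Connectedness of stabilizers is also a hypothesis in the duality for spherical varieties proposed in \cite{BZSV}, but our representations need not be spherical.

\subsection{A conjecture}

We expect that admissibility can be dropped.

\begin{conjecture}\label{conj}
If $N^G=0$, then $\cM(G,N)$ is smooth if and only if $G$ has finitely many orbits on $N$ and all their stabilizers are connected.
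\end{conjecture}

Theorem \ref{thm:higgs} shows that finiteness is always necessary. We do not prove the rest of the conjecture for pairs that are not admissible, apart from the case covered by Theorem \ref{thm:generic}. Remark \ref{rem:notadm} gives an example of such a pair.

\subsection{Outline}
\subsubsection{Outline of the argument}

Theorem \ref{thm:higgs} uses only the polynomial representation of the Coulomb branch algebra. For the other results we place this algebra in a category of line defects, whose objects are indexed by chambers in $\ft_\R$.

If the Coulomb branch is smooth, then every defect is a summand of a sum of trivial defects. This prevents the open orbit from having twisted forms over $\C(\!(t)\!)$, so its stabilizer is connected.

Conversely, a finite-dimensional graded module over the category has a dimension function on $\ft_\R$. When stabilizers are connected, an extreme point of its support can be moved to a lattice point, so the module is nonzero on the trivial defect. A zero-dimensional leaf would then give a compactly supported, divergence-free vector field with nonzero total flow along a cylinder, which is impossible.

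\subsubsection{Outline of the paper}
Section \ref{sec:local} recalls Coulomb branches and their local theories. We prove Theorem \ref{thm:higgs} in Section \ref{sec:higgs}, Theorem \ref{thm:generic} in Section \ref{sec:defects} and Theorem \ref{thm:main} in Section \ref{sec:criterion}. Graded Lie algebras are treated in Section \ref{sec:graded}.

\section{Coulomb branches and local theories}\label{sec:local}

\subsection{Definitions}

Put $\cO=\C[[t]]$ and $\cK=\C(\!(t)\!)$. Homology means Borel--Moore homology with complex coefficients. We identify a character $\theta$ of $G$ with its differential in $\C[\ft]^W=H_G^*(\mathrm{pt})$. A semi-invariant of weight $\theta$ satisfies $f(gv)=\theta(g)f(v)$. Let
$$
\cR=\{[g,\varphi]\in G(\cK)\times^{G(\cO)}N(\cO)\mid g\varphi\in N(\cO)\},\qquad A=H_*^{G(\cO)}(\cR),\qquad \cM(G,N)=\Spec A.
$$
We use the following facts. See \cite[Sections 3, 5, 6]{BFN} for (A1) and (A2), and \cite{HKW,Web1} for (A3).

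\begin{itemize}
\item[(A1)] The algebra $A$ is a finitely generated commutative domain of dimension $2\dim\ft$ containing $\C[\ft]^W$. Trivial summands of $N$ do not affect it. Loop rotation gives a flat deformation $A_\hbar$, and the resulting Poisson bracket is symplectic on the smooth locus.
\item[(A2)] A character $\theta$ grades $A=\bigoplus A^n$ by $n=\val\theta(g)$. The grading is nontrivial if $\theta\neq0$. Up to a global sign, $\{\theta,a\}=na$ for $a\in A^n$.
\item[(A3)] The algebra $A$ acts on $H^*_{G(\cO)}(N(\cO))=\C[\ft]^W$ by pulling back along $[g,\varphi]\mapsto\varphi$, capping, and pushing forward along $[g,\varphi]\mapsto g\varphi$. The subalgebra $\C[\ft]^W$ acts by multiplication. Likewise $A_\hbar$ acts on $\C[\ft]^W[\hbar]$.
\end{itemize}

\subsection{Local theories}

A \emph{flat} is an intersection $\fs\subset\ft$ of kernels of weights of $N$, where $\fs=\ft$ is allowed. Let $S\subset T$ be the corresponding subtorus. The \emph{local theory} of $\fs$ is
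$$
(G_\fs,N_\fs)=(Z_G(S)/S,\ N^S).
$$
The group $G_\fs$ is trivial exactly when $\fs=\ft$. The local theories of $(G_\fs,N_\fs)$ are those of the flats containing $\fs$.

\begin{theorem}[{Webster \cite[Lemma 3.2, Theorem 3.6]{Web2}}]\label{thm:webster}
The image in $\ft/W$ of a symplectic leaf of $\cM(G,N)$ is dense in the image of a flat $\fs$, and the leaf has dimension $2\dim\fs$. The leaves belonging to $\fs$ correspond to the orbits of a finite group on the set of zero-dimensional leaves of $\cM(G_\fs,N_\fs)$.
\end{theorem}

Hence $\cM(G,N)$ is smooth if and only if no $\cM(G_\fs,N_\fs)$ with $\fs\ne\ft$ has a zero-dimensional leaf. In particular, smoothness passes to local theories.

\begin{lemma}\label{lem:fixed}
Let $\xi\in N\oplus N^*$.
\begin{itemize}
\item[(a)] For a subgroup $D\subset T$, the set $(G\xi)^D$ is a finite union of $Z_G(D)^0$-orbits, each open and closed in it.
\item[(b)] Suppose that the stabilizer of $\xi$ is reductive with maximal torus $S\subset T$. Then $\fs=\Lie(S)$ is a flat, and $\xi$ has finite stabilizer in $G_\fs$.
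\item[(c)] Having finitely many orbits, and having only connected stabilizers, both pass from $(G,N)$ to its local theories.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The tangent space of $(G\xi)^D$ at $\xi'$ lies in $(\fg\xi')^D=\fg^D\xi'$, where $\fg=\Lie(G)$.

(b) The torus of the smallest flat containing $\fs$ acts trivially on $N^S$ and its dual. It therefore fixes $\xi$, and so equals $S$. In a reductive group, a maximal torus has finite index in its centralizer.

(c) Use (a), and the fact that the centralizer of a torus in a connected group is connected.
\end{proof}

\section{Smoothness and the Higgs branch}\label{sec:higgs}

\subsection{Finiteness of orbits}

The next proposition does not involve the Coulomb branch. Its last implication is the usual isotropy argument for nilpotent cones.

\begin{proposition}\label{prop:finite}
The following are equivalent:
\begin{itemize}
\item[(a)] $G$ has finitely many orbits on $N$.
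\item[(b)] $G_\fs$ has an open orbit on $N_\fs$ for every flat $\fs$.
\item[(c)] The Higgs branch is a point.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma \ref{lem:fixed}(c) shows that (a) implies (b).

Suppose that (c) fails, and let $\xi\in\mu^{-1}(0)$ be nonzero with closed orbit. Its stabilizer is reductive. By Lemma \ref{lem:fixed}(b) we may assume that $\xi\in T^*N_\fs$ has finite stabilizer in $G_\fs$. The moment map of $G_\fs$ is then a submersion at $\xi$, so its zero fiber has dimension $2\dim N_\fs-\dim G_\fs$ there. Some homogeneous invariant of positive degree is nonzero at $\xi$, so the line $\C\xi$ is not tangent to the orbit. Hence this dimension exceeds $\dim G_\fs$. We get $\dim N_\fs>\dim G_\fs$, and (b) fails.

Assume (c). By the Hilbert--Mumford criterion, $\mu^{-1}(0)$ is a finite union of sets $G\cdot Y$, where $Y$ is the intersection of $\mu^{-1}(0)$ with the positive weight part of $T^*N$ for a cocharacter of $T$. Each $Y$ is isotropic and lies in $\mu^{-1}(0)$, so the symplectic form pulls back to zero on $G\times Y$. Thus $\dim\mu^{-1}(0)\le\dim N$. If there were infinitely many orbits, then for some $d$ the orbits of dimension $d$ would fill a set of dimension greater than $d$. Their conormal bundles would fill a subset of $\mu^{-1}(0)$ of dimension greater than $\dim N$.
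\end{proof}

\subsection{Two sources of singularities}

The module in the first lemma is an instance of the BFN Springer theory of \cite{HKW}.

\begin{lemma}\label{lem:stable}
Suppose that $G\ne1$ and that some $v\in N$ is stable, that is, has closed orbit and finite stabilizer. Then $\cM(G,N)$ is singular.
\end{lemma}

\begin{proof}
Choose an invariant $f$ with $f(v)\ne0$ such that $N_f=\{f\neq0\}$ consists of stable points. Then $H_G^*(N_f)$ is finite-dimensional. Since $f(g\varphi)=f(\varphi)$, the correspondence in (A3) restricts to the open set where $f(\varphi)\in\cO^\times$. So the image $V$ of $\C[\ft]^W[\hbar]$ in $H_G^*(N_f)[\hbar]$ is an $A_\hbar$-module. It is nonzero and free of finite rank over $\C[\hbar]$.

The same is then true of $A_\hbar/\mathrm{Ann}(V)$. Hence the image of $\mathrm{Ann}(V)$ in $A$ is a proper Poisson ideal of finite codimension. A smooth symplectic variety of positive dimension has no such ideal.
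\end{proof}

The second lemma compares a fixed point scheme with the cohomology of a semistable locus, in the spirit of Hikita \cite{Hik}.

\begin{lemma}\label{lem:pencil}
If $\C[N]^G=\C$ and $G$ has no open orbit on $N$, then $\cM(G,N)$ is singular.
\end{lemma}

\begin{proof}
By Rosenlicht's theorem there is a nonconstant rational invariant. It is a ratio of two linearly independent semi-invariants $f_1,f_2$ of the same weight $\theta$. Let $N^{ss}$ be the set where some semi-invariant of weight $k\theta$, $k>0$, is nonzero. Let $J$ be the kernel of $\C[\ft]^W\to H_G^*(N^{ss})$.

We claim that $\theta\notin J$. The linear part of $J$ is spanned by the weights of the equations of the divisors contained in $N\setminus N^{ss}$. If $\theta\in J$, then some Laurent monomial $h$ in these equations has weight $m\theta$ with $m>0$. The functions $f_i^m/h$ are regular on the irreducible projective variety $N^{ss}/\!\!/G$, hence constant. This makes $f_1$ and $f_2$ proportional, which proves the claim.

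Suppose that $\cM(G,N)$ is smooth, and grade $A$ by $\theta$. The fixed point scheme of the corresponding $\C^\times$-action is smooth, and $d\theta$ vanishes along it by (A2). So $\theta$ is locally constant on this scheme. Hence there is a polynomial $q$ with simple roots, one of which we may take to be $0$, such that
$$
q(\theta)\in\sum_{n>0}A^nA^{-n}.
$$
If $[g,\varphi]\in\cR$ and $\val\theta(g)>0$, then $(g\varphi)(0)\notin N^{ss}$. By (A3), the space $A^n$ therefore maps $\C[\ft]^W$ into $J$ for $n>0$. Acting on $1$, we find $q(\theta)\in J$. Since $J$ is homogeneous and $q'(0)\ne0$, this gives $\theta\in J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higgs}]
We may remove the trivial summands and assume $N^G=0$. By Theorem \ref{thm:webster}, all local theories have smooth Coulomb branches.

We first show that $N^T=0$. A nonzero vector of $N^T$ is not killed by all root vectors, so some root $\alpha$ would be a weight of $N$. For $\fs=\ker\alpha$ the group $G_\fs$ is $\mathrm{SL}_2$ or $\mathrm{PGL}_2$, and $N_\fs$ contains $\Sym^{2m}\C^2$ for some $m\geq1$. If $m\ge2$, or if $N_\fs$ has a second nontrivial summand, then a generic vector is stable, contradicting Lemma \ref{lem:stable}. Otherwise $N_\fs$ is the adjoint representation up to trivial summands. Its Coulomb branch is $(\C\times\C^\times)/(\Z/2)$ by \cite[Section 6]{BFN}, which is singular.

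Next, no local theory has a nonconstant invariant. Otherwise it has a nonzero closed orbit. By Lemma \ref{lem:fixed}(a),(b), a point of this orbit is stable in a further local theory. The group of that theory is nontrivial because $N^T=0$, contradicting Lemma \ref{lem:stable}.

By Lemma \ref{lem:pencil} every local theory now has an open orbit, and Proposition \ref{prop:finite} applies.
\end{proof}

\section{Line defects and generic stabilizers}\label{sec:defects}

Throughout this section, $G$ contains the scalars $z$ and has finitely many orbits on $N$.

\subsection{The category of line defects}

Let $\ft_\R=X_*(T)\otimes\R$. A point $y\in\ft_\R$ defines a parahoric subgroup $\bP_y$, containing the root spaces $t^k\fg_\alpha$ with $\alpha(y)+k\ge0$. It also defines a $\bP_y$-stable lattice $U_y\subset N(\cK)$, spanned by the $t^kN_\chi$ with $\chi(y)+k\geq0$. The \emph{root walls} and \emph{weight walls} are the affine hyperplanes on which a root $\alpha$ or a weight $\chi$ takes a given integer value. Points on no wall are called \emph{generic}.

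The category $\cA$ has one object for each generic $x$, and one object $0$ corresponding to $(\bP_0,U_0)=(G(\cO),N(\cO))$. The space of morphisms from $x'$ to $x$ is
$$
{}_x\cA_{x'}=H_*^{\bP_x}\big(\{[g,\varphi]\in G(\cK)\times^{\bP_{x'}}U_{x'}\mid g\varphi\in U_x\}\big),
$$
and composition is convolution. Thus ${}_0\cA_0=A$. This category is due to Webster \cite[Section 3]{Web1}; see also \cite{DGGH} and \cite[Section 5.2]{GKO}, whose formulation we follow. We recall its basic properties.

\begin{itemize}
\item[(E1)] The space ${}_x\cA_{x'}$ is free over $H^*_{\bP_x}(\mathrm{pt})\subset{}_x\cA_x$, which is $\C[\ft]$ for generic $x$. The category is linear over $\C[\ft]^W$. Each character $\theta$ grades it as in (A2), and loop rotation deforms it flatly over $\C[\hbar]$.
\item[(E2)] An element of $X_*(T)\rtimes W$ gives an isomorphism from a generic $x$ to its image, which intertwines the actions of $\C[\ft]$ through $W$. For $t^\lambda$ this is an isomorphism $x\to x-\lambda$ of degree $\theta(\lambda)$.
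\item[(E3)] The category acts on the spaces $H^*_{\bP_x}(U_x)$ by the formula in (A3).
\end{itemize}

For any $y\in\ft_\R$, put $s=\exp(2\pi iy)$, $G^y=Z_G(s)^0$ and $N^y=N^s$. These are the reductive quotient of $\bP_y$ and the top graded piece of $U_y$. A generic direction $u\in\ft_\R$ determines the Borel subgroup $B_u\subset G^y$ and the subspace $N^y_u\subset N^y$ whose roots and weights are positive on $u$. Their preimages are $\bP_{y+\delta u}$ and $U_{y+\delta u}$, for small $\delta>0$. Let $\cF_u$ be the direct image of the constant sheaf under the proper map
$$
X_u=G^y\times^{B_u}N^y_u\longrightarrow N^y.
$$
The classes supported on the closed locus $g\in\bP_y$ form the finite-dimensional convolution algebra of \cite[Section 8.6]{CG}. This gives the last property.

\begin{itemize}
\item[(E4)] There are maps $\Ext^*_{G^y}(\cF_{u'},\cF_u)=H_*^{G^y}(X_u\times_{N^y}X_{u'})\to{}_{y+\delta u}\cA_{y+\delta u'}$ that respect compositions and identities. Their images have degree zero for every $\theta$. For $y=0$ we may also include the constant sheaf on $N$, which corresponds to the object $0$.
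\end{itemize}

Fix $x_0=\delta u$, with $u$ generic and close to $z$.

\begin{lemma}\label{lem:walls}
\begin{itemize}
\item[(a)] The weights of $N$ have multiplicity one. No weight is proportional to a root or to another weight.
\item[(b)] If $x,x'$ are separated only by a wall of the weight $\chi$, there are morphisms $i\colon x'\to x$ and $j\colon x\to x'$ of degree zero that commute with $\C[\ft]$ and satisfy $ij=\chi$, $ji=\chi$.
\item[(c)] If the chamber of $x$ has a facet on a wall of the root $\alpha$, then $\alpha\in{}_x\cA_x$ is a commutator of elements of degree zero.
\item[(d)] The object $x_0$ is a direct sum of $|W|$ copies of $0$. Every generic object is connected to $x_0$ by the morphisms in \textup{(E2)} and \textup{(b)}. The right $A$-modules ${}_x\cA_0$ are finitely generated.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The second claim holds because $\chi(z)=1$ and $\alpha(z)=0$. So the local theory of $\ker\chi$ is $\C^\times$ acting on $N_\chi$. It has finitely many orbits, hence $\dim N_\chi=1$.

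For (b) and (c), apply (E4) at a general point $y$ of the facet. In case (b) we have $(G^y,N^y)=(T,N_\chi)$, and $i,j$ are the Gysin and restriction maps for $\{0\}\subset N_\chi$. In case (c) we have $N^y=0$ and $X_u=\mathbb P^1$. The convolution algebra is the matrix algebra $\End_{\C[\ft]^{s_\alpha}}\C[\ft]$. Multiplication by $\alpha$ is off-diagonal in the basis $1,\alpha$, so it is a commutator.

(d) For $y=0$ and $u$ near $z$ we have $X_u=G/B_u\times N$, which gives the first claim. By (E2) any generic $x$ can be moved into the alcove of $x_0$, where only weight walls remain. By (E1), the morphisms in (b) act injectively. So ${}_x\cA_0$ embeds in ${}_{x_0}\cA_0\cong A^{|W|}$.
\end{proof}

\subsection{Line defects on a smooth Coulomb branch}

The use of derivations in the next proof comes from the theory of Poisson orders \cite{BG}.

\begin{proposition}\label{prop:morita}
If $\cM(G,N)$ is smooth, then $\mathrm{id}_x\in{}_x\cA_0\cdot{}_0\cA_x$ for all $x$.
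\end{proposition}

\begin{proof}
By (E1), the category $\cA$ embeds in its localization $\cA\otimes_{\C[\ft]^W}\C(\ft)^W$. There the morphisms $i,j$ are invertible, so every object is a sum of copies of $0$. Since $A$ is commutative, each $a\in A$ extends uniquely to an endomorphism $(a_x)$ of the identity functor of the localization.

We claim that $a_x\in{}_x\cA_x$. This holds for $x_0$ and is preserved by (E2). So suppose it holds for $x$, and let $x'$ be adjacent to $x$ across a wall of $\chi$. Then $\chi a_{x'}=ja_xi$ lies in ${}_{x'}\cA_{x'}$. We may take $x'=x\pm\delta z$ on a general line parallel to $z$. The segment from $x'$ to $x\pm z$ meets no root wall and no wall of $\chi$, and it meets exactly one wall of each other weight. The claim holds at $x\pm z$ by (E2). Therefore
$$
\Big(\prod_{\chi'\ne\chi}\chi'\Big)a_{x'}\in{}_{x'}\cA_{x'}.
$$
This product is coprime to $\chi$, and ${}_{x'}\cA_{x'}$ is free over $\C[\ft]$. The claim follows.

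Fix $x$ and consider the ideal $I=\{b\in A\mid b_x\in{}_x\cA_0\cdot{}_0\cA_x\}$. It is nonzero by the first paragraph. For $a\in A$, lift the central element $a\oplus a_x$ of $\End(0\oplus x)$ to a diagonal element $\tilde a$ of the deformed algebra. Then $\hbar^{-1}[\tilde a,-]$ induces a derivation $D$ of $\End(0\oplus x)$. It preserves the four blocks and restricts to $\{a,-\}$ on $A$.

A derivation preserves the center, and a central element is determined by its component in $A$. Hence $D(b_x)=\{a,b\}_x$. As $D$ preserves ${}_x\cA_0\cdot{}_0\cA_x$, the ideal $I$ is Poisson. Since $\cM(G,N)$ is smooth, symplectic and irreducible, $I=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
There are finitely many orbits by Theorem \ref{thm:higgs}, so the results above apply. Let $H$ be the stabilizer of $v\in\{f\neq0\}$, and let $\theta$ be the weight of $f$. Every component of $H$ contains an element $s$ of finite order, and we must show that $s\in H^0$. After conjugation we have $s=\exp(2\pi iy)$ with $y\in\frac1mX_*(T)$.

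Put $\cO'=\C[[t^{1/m}]]$. Take $x=y+\delta u$ with $u$ generic and close to $z$. Then
$$
U_x=U_y=\{\varphi\in N(\cK)\mid t^y\varphi\in N(\cO')\}.
$$
For $\varphi\in U_x$, let $\bar\varphi\in N^s$ be the value of $t^y\varphi$ at $t=0$. We have $\val f(\varphi)\ge\nu:=-\theta(y)$, with equality exactly on $U^\circ=\{f(\bar\varphi)\ne0\}$. This set is open and $\bP_x$-stable, and it contains $t^{-y}v$.

\emph{Step 1.} We show that some element of $U^\circ$ has the form $g\varphi$, with $g\in G(\cK)$, $\varphi\in N(\cO)$ and $f(\varphi)\in\cO^\times$.

By Proposition \ref{prop:morita}, $\mathrm{id}_x$ is a sum of products $ab$, where $a\in{}_x\cA_0$ and $b\in{}_0\cA_x$ have opposite degrees $n$ and $-n$. Apply this sum to $1\in H^*_{\bP_x}(U_x)$. Since $b\cdot1\in\C[\ft]^W$, we have $ab\cdot1=(b\cdot1)(a\cdot1)$. So for one of the products, both $a\cdot1$ and $b\cdot1$ have nonzero constant term. They then restrict nontrivially to every nonempty invariant open set.

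By (E3) applied to $a$, there are $\varphi\in N(\cO)$ and $g$ with $\val\theta(g)=n$ and $g\varphi\in U^\circ$. Thus $\nu=n+\val f(\varphi)$. By (E3) applied to $b$, there are $\varphi'\in U_x$ and $g'$ with $\val\theta(g')=-n$ and $\val f(g'\varphi')=0$. Thus $n=\val f(\varphi')\ge\nu$. It follows that $\val f(\varphi)=0$.

\emph{Step 2.} The variety $N^s\cap\{f\ne0\}$ is irreducible, so it is a single $G^y$-orbit by Lemma \ref{lem:fixed}(a). By Hensel's lemma we can write $\varphi=g_1v$ and $t^yg\varphi=g_2v$, with $g_1\in G(\cO)$, $g_2\in G(\cO')$ and $g_2(0)\in G^y$. Then $h=g_2^{-1}t^ygg_1$ is a point of $H$ over $\C(\!(t^{1/m})\!)$.

Let $\sigma$ be the automorphism $t^{1/m}\mapsto e^{2\pi i/m}t^{1/m}$. The points $h$ and $\sigma(h)$ lie in the same component of $H$. So
$$
\sigma(h)h^{-1}=\sigma(g_2)^{-1}s\,g_2
$$
is a point of $H^0$. It is regular at $t=0$ with value $s$. Hence $s\in H^0$.
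\end{proof}

\section{The smoothness criterion}\label{sec:criterion}

\subsection{Admissible pairs}

\begin{definition}\label{def:adm}
A \emph{test pair} for $(G,N)$ consists of a character $\theta$ and a semi-invariant $f$ of weight $\theta$, possibly zero, such that:
\begin{itemize}
\item[(1)] the set $\{f\ne0\}$ is empty or a single orbit;
\item[(2)] if $f(v)=0$, then $\theta$ is nontrivial on the identity component of the stabilizer of $v$.
\end{itemize}
We call $(G,N)$ \emph{admissible} if $G$ contains the scalars and every local theory with $\fs\ne\ft$ has a test pair.
\end{definition}

Most of this section is devoted to the following result.

\begin{theorem}\label{thm:noleaf}
Suppose that $N\neq0$, that $G$ contains the scalars, and that $(G,N)$ has a test pair $(\theta,f)$. If there are finitely many orbits and all stabilizers are connected, then $\cM(G,N)$ has no zero-dimensional leaf.
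\end{theorem}

We keep these hypotheses until Section \ref{sec:proofmain}, and grade $\cA$ by $\theta$. Since $f(0)=0$, we have $\theta\ne0$.

\begin{lemma}\label{lem:connected}
If $v\in N^y$ and $f(v)\ne0$, then the stabilizer of $v$ in $G^y$ is connected.
\end{lemma}

\begin{proof}
The stabilizer $H$ of $v$ in $G$ is connected, and it is reductive because $G/H$ is affine. We first show that $\pi_1([H,H])\to\pi_1(G)$ is injective. In this proof cohomology has integer coefficients.

Let $N'$ be the union of $G/H$ and the orbits $G/H_i$ of codimension one. There are exact sequences
$$
\bigoplus_i H^1(BH_i)\to H^3_G(N')\to H^3(BH)\to\bigoplus_iH^2(BH_i),\qquad H^3(BG)\to H^3_G(N')\to H^4_G(N,N').
$$
The group $H^3(BH)=\Ext(\pi_1H,\Z)$ is finite. Since $H_i$ is connected, $H^1(BH_i)=0$ and $H^2(BH_i)$ is torsion-free. Thus $H^3_G(N')=H^3(BH)$. The group $H^4_G(N,N')$ is free on the orbits of codimension two, so $H^3(BG)\to H^3(BH)$ is onto. Dually, the torsion subgroup $\pi_1([H,H])$ of $\pi_1(H)$ injects into $\pi_1(G)$.

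Now let $s=\exp(2\pi iy)\in H$ and $s'\in H\cap Z_G(s)^0$. The commutator of lifts of $s$ and $s'$ to the universal cover of $H$ lies in $\pi_1([H,H])$. Its image in $\pi_1(G)$ is trivial, because $s'$ can be joined to $1$ inside $Z_G(s)$. So the lifts commute. Centralizers of semisimple elements in simply connected semisimple groups are connected \cite[Section 8]{St}, hence $s'\in Z_H(s)^0$.
\end{proof}

\subsection{Multiplicity functions}

Fix $y\in\ft_\R$. By the decomposition theorem, $\cF_u$ is a sum of shifts of simple $G^y$-equivariant perverse sheaves $K$. Let $m_K(u)$ be the total multiplicity of $K$. We regard functions of generic $u$ as defined almost everywhere on $\ft_\R$.

By Lemma \ref{lem:fixed}(a), the set $N^y\cap\{f\ne0\}$ is empty or one $G^y$-orbit. Let $h(u)$ be the Euler characteristic of the fiber of $X_u$ over a point of this set, with $h=0$ if the set is empty. If $h(u)\ne0$, then $f$ is nonzero on $N^y_u$, so $\theta$ is a nonempty sum of weights that are positive on $u$. Therefore $h$ is supported in the half-space $\theta\ge0$.

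\begin{lemma}\label{lem:halfspace}
A linear combination of the $m_K$ that is supported in the half-space $\theta\ge0$ is a multiple of $h$.
\end{lemma}

\begin{proof}
The variety $X_u\times_{N^y}X_{u'}$ is a union of vector bundles over the $G^y$-orbits on pairs of flags. So the Ext groups in (E4) vanish in odd degrees, and each $K$ occurs in all the $\cF_u$ with shifts of one parity. Thus $m_K(u)$ is, up to a fixed sign, the coefficient of $K$ in the Grothendieck class of $\cF_u$.

There are finitely many $G^y$-orbits on $N^y$. A Grothendieck class is therefore determined by the characters of the component groups of stabilizers on its stalks. Let $Y_{v,u}$ be the fiber of $X_u$ over $v$. By the Lefschetz formula, $m_K$ is a finite linear combination of the Euler characteristics
$$
e_{v,s'}(u)=e\big(Y_{v,u}^{s'}\big),
$$
where $v\in N^y$ and $s'\in G^y$ is an element of finite order fixing $v$. If $f(v)\ne0$, then $e_{v,s'}=h$ by Lemma \ref{lem:connected}.

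Suppose that $f(v)=0$, and let $H$ be the stabilizer of $v$ in $G$. The functional $\theta$ is nonzero on $\Lie(H)$. It is invariant under the commuting semisimple elements $s=\exp(2\pi iy)$ and $s'$, so it is nonzero on $\Lie(H)^{s,s'}$. Hence there is a cocharacter $\lambda$ of $Z_H(s,s')^0\subset G^y$ with $\theta(\lambda)\ne0$. Conjugating in $G^y$, we may assume that $\lambda$ and $s'$ lie in $T$.

Put $L=Z_{G^y}(\lambda)$. The Euler characteristic does not change on passing to the fixed points of $\lambda$, and
$$
Y_{v,u}^\lambda\cong\bigsqcup_{w\in W_L\backslash W_{G^y}}\big\{l\in L/(L\cap B_{wu})\ \big|\ v\in l\cdot(N^y_{wu})^\lambda\big\}.
$$
The piece with a given representative $w$ depends only on the signs at $wu$ of the roots and weights vanishing on $\lambda$. So $e_{v,s'}$ is a sum of functions, each invariant under translation by one of the vectors $w^{-1}\lambda$.

Consequently, for any combination $m$ of the $m_K$, there is a constant $c$ such that $m-ch$ is killed by a product of difference operators $g(u)\mapsto g(u+\lambda_i)-g(u)$ with $\theta(\lambda_i)\neq0$. Each such operator acts injectively on the space of functions on whose support $\theta$ is bounded below. If $m$ is supported in $\theta\ge0$, we conclude that $m=ch$.
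\end{proof}

\subsection{Finite-dimensional modules}

A \emph{finite module} is a graded linear functor $V$ from $\cA$ to finite-dimensional graded vector spaces. We write $V_x=\bigoplus_nV_x^n$, and put $d(x)=\dim V_x^0$ for generic $x$.

By (E2) we have $d(x)=\dim V^{\theta(\lambda)}_{x-\lambda}$ for $\lambda\in X_*(T)$. There are finitely many chambers modulo $X_*(T)$, so $d(x)=0$ when $|\theta(x)|$ is large. Thus $d$ descends to a compactly supported function on the cylinder
$$
C=\ft_\R/(X_*(T)\cap\ker\theta).
$$

\begin{proposition}\label{prop:spherical}
If $V$ is a nonzero finite module, then $V_0\ne0$.
\end{proposition}

\begin{proof}
Shift the grading so that $d\ne0$. Let $\supp d$ be the union of the closed chambers on which $d\neq0$, and let $\Sigma$ be the nonempty closed subset of $\supp d$ on which $\theta$ is minimal.

\emph{Step 1.} Let $y\in\Sigma$. We claim that $f$ is nonzero on $N^y$, and that
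\begin{equation}\label{eq:extreme}
d(y+\delta u)\ne0\quad\text{whenever } f \text{ is nonzero on } N^y_u.
\end{equation}
By (E4), the functor $V^0$ extends to direct summands of the $\cF_u$. Hence
$$
d(y+\delta u)=\sum_Kc_Km_K(u),\qquad c_K=\dim V^0(K)\ge0.
$$
This function of $u$ is nonzero and supported in $\theta\ge0$. By Lemma \ref{lem:halfspace} it is a nonzero multiple of $h$. In particular, $f$ is nonzero on $N^y$.

For $u$ close to $z$ we have $X_u=G^y/B_u\times N^y$. Then $h(u)\ne0$, and the only simple summand of $\cF_u$ is the constant sheaf $K_0$. So $c_{K_0}>0$. If $f$ is nonzero on $N_u^y$, then $X_u\to N^y$ is onto and $K_0$ is a summand of $\cF_u$. This proves \eqref{eq:extreme}.

\emph{Step 2.} We show that $\Sigma$ contains a lattice point. Take $y\in\Sigma$ and $v\in N^y$ with $f(v)\ne0$. The stabilizer of $v$ in $G$ is connected, so $s=\exp(2\pi iy)$ lies in one of its tori $T'$. Conjugating in $G^y$, we may assume $T'\subset T$. Then there is $a\in X_*(T')\otimes\R$ with $y+a\in X_*(T)$. Both $\theta$ and all the weights occurring in $v$ vanish on $a$. In particular, $v\in N^{y+ra}$ for all $r\in\R$.

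The set $\{r\in\R\mid y+ra\in\Sigma\}$ is closed and contains $0$. It is also open. Indeed, $v\in N_u^{y+ra}$ for all generic $u$ close to $\pm a+\kappa z$ with $\kappa>0$. These directions accumulate at $\pm a$, so \eqref{eq:extreme} shows that $y+(r\pm\delta)a\in\Sigma$ for small $\delta$. Hence $y+a\in\Sigma$.

Finally, apply \eqref{eq:extreme} at $y+a$ with $u$ close to $z$. By (E2) we get $V_{x_0}\ne0$, and so $V_0\ne0$ by Lemma \ref{lem:walls}(d).
\end{proof}

\begin{proposition}\label{prop:free}
Let $\fm\subset A$ be a graded maximal ideal and put $P_x={}_x\cA_0$. Then $P_x/P_x\fm^2$ is free over $A/\fm^2$ for all $x$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:walls}(d), $V=P/P\fm$ is a finite module. We have $\dim V_0=1$, so $V$ is simple as a graded module by Proposition \ref{prop:spherical}. The module $P\fm/P\fm^2$ is a quotient of $V\otimes\fm/\fm^2$, hence a sum of shifted copies of $V$. Evaluating at the object $0$ shows that there are $\dim\fm/\fm^2$ copies. Therefore
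$$
\dim P_x/P_x\fm^2=\dim V_x\cdot\dim A/\fm^2.
$$
Since $P_x/P_x\fm^2$ is generated by $\dim V_x$ elements, it is free.
\end{proof}

\subsection{A trace argument}

The next proof is a continuous analogue of taking traces in the relations of a preprojective algebra, as in \cite{CBH}.

\begin{proof}[Proof of Theorem \ref{thm:noleaf}]
Suppose that a point $p$ is a leaf, with ideal $\fm$. Then $\{A,\fm\}\subset\fm$, so $\fm$ is graded by (A2).

We claim that $\theta-\theta(p)\notin\fm^2$. Otherwise $\{\theta,\fm\}\subset\fm^2$, so the grading is trivial on $\fm/\fm^2$, and hence on every $A/\fm^k$. Since $\bigcap_k\fm^k=0$, it would be trivial on $A$, contrary to (A2). So there is a graded homomorphism
$$
A\to D=\C[\epsilon]/(\epsilon^2),\qquad\theta\mapsto\theta(p)+\epsilon,
$$
which kills $\fm^2$. Here $D$ is placed in degree zero.

Consider the finite module $V=P\otimes_AD$. By Proposition \ref{prop:free} each $V_x$ is free over $D$, and so is its summand $V_x^0$. For generic $x$, define $\tau(x)\in\ft$ by
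$$
\ell(\tau(x))=\text{the coefficient of }\epsilon\text{ in }\mathrm{tr}_D(\ell\mid V_x^0),\qquad\ell\in\ft^*.
$$
By (E2), $\tau$ is a piecewise constant complex vector field on $C$, and it has compact support.

Across a wall of a weight $\chi$, the component $\chi(\tau)$ is continuous, by Lemma \ref{lem:walls}(b) and $\mathrm{tr}(ij)=\mathrm{tr}(ji)$. On both sides of a wall of a root $\alpha$ we have $\alpha(\tau)=0$, by Lemma \ref{lem:walls}(c). So the normal component of $\tau$ is continuous across every wall, and $\tau$ has divergence zero as a distribution. Since $\theta$ is a smooth function on $C$, integration by parts gives
$$
\int_C\theta(\tau(x))\,dx=0.
$$
On the other hand, $\theta\in\C[\ft]^W$ acts on $V_x$ as the scalar $\theta(p)+\epsilon$, by (E1). Thus $\theta(\tau(x))=\mathrm{rank}_DV_x^0$. This is nonnegative everywhere and equals $|W|$ on the chamber of $x_0$, a contradiction.
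\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Let $(G,N)$ be admissible. All its local theories contain the scalars. Suppose that there are finitely many orbits, all with connected stabilizers. By Lemma \ref{lem:fixed}(c), Theorem \ref{thm:noleaf} applies to every local theory with $\fs\ne\ft$. So $\cM(G,N)$ is smooth by Theorem \ref{thm:webster}.

Conversely, let $\cM(G,N)$ be smooth. We have $N^G=0$, so there are finitely many orbits by Theorem \ref{thm:higgs}. Suppose that the stabilizer $H$ of some $v\in N$ is disconnected. Choose $s\in H\setminus H^0$ of finite order, and a maximal torus $S$ of $Z_H(s)^0$. Since $Z_G(S)$ is connected, we may assume after conjugation that $S$ and $s$ lie in $T$. The torus of the smallest flat containing $\fs=\Lie(S)$ fixes $v$ and commutes with $s$. It therefore equals $S$, and $\fs$ is a flat.

The stabilizer of $v$ in $G_\fs$ is $\bar H=Z_H(S)/S$, and the image $\bar s$ of $s$ is not in $\bar H^0$. In particular $\fs\ne\ft$, so there is a test pair $(\theta,f)$ for $(G_\fs,N_\fs)$. By the choice of $S$, the group $Z_{\bar H}(\bar s)^0$ is unipotent. So $\theta$ vanishes on $\Lie(\bar H)^{\bar s}$. Being $\bar s$-invariant, it vanishes on all of $\Lie(\bar H)$. By Definition \ref{def:adm} this forces $f(v)\ne0$. Since $\cM(G_\fs,N_\fs)$ is smooth, Theorem \ref{thm:generic} shows that $\bar H$ is connected, a contradiction. \qed

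\section{Graded Lie algebras and examples}\label{sec:graded}

\subsection{Graded Lie algebras}

Let $\bG$, $z$ and $G=Z_\bG(z)$ be as in Theorem \ref{thm:graded}. We recall some standard facts, see \cite{Vin}. The group $G$ has finitely many orbits on $\bg_1$. Every $v\in\bg_1$ belongs to an $\mathfrak{sl}_2$-triple $(v,h,v')$ with $h\in\bg_0$ and $v'\in\bg_{-1}$, where the triple is zero if $v=0$. The centralizer of the triple in $G$ is a Levi factor of the stabilizer of $v$.

Theorem \ref{thm:graded} now follows from Theorem \ref{thm:main} and the next proposition.

\begin{proposition}
The pair $(G,\bg_1)$ is admissible.
\end{proposition}

\begin{proof}
The cocharacter $z$ provides the scalars. The local theory of a flat $\fs$ is the pair attached to $Z_\bG(S)/S$ and the image of $z$. So it suffices to find a test pair for $(G,\bg_1)$ when $\bg_1\ne0$. Put
$$
\theta(g)=\prod_{k\in\Z}\det(g\mid\bg_k)^k,\qquad f(v)=\prod_{k>0}\det\big(\ad(v)^{2k}\colon\bg_{-k}\to\bg_k\big)^k.
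$$
Then $f$ has weight $\theta$, and the differential of $\theta$ is $(z,-)$, where $(-,-)$ is the Killing form of $\bg$.

If $f(v)\ne0$, then $[\bg_0,v]=\bg_1$, so the orbit of $v$ is open. Hence $\{f\ne0\}$ is empty or a single orbit.

For any $v$, the element $\lambda=2z-h$ centralizes the triple. Thus $(h,\lambda)=(v,[v',\lambda])=0$, and
$$
2\theta(\lambda)=(\lambda,\lambda)=\mathrm{tr}\,(\ad\lambda)^2.
$$
The operator $\ad\lambda$ is semisimple with integer eigenvalues. If $\theta(\lambda)=0$, then $\ad h=2\ad z$, and $f(v)\ne0$ by the representation theory of $\mathfrak{sl}_2$. This proves condition (2) of Definition \ref{def:adm}.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:chains}
Let $V=\bigoplus_{|i|\le k}V_i$ carry a nondegenerate skew or symmetric form pairing $V_i$ with $V_{-i}$. Let $\bG$ be $\Sp(V)$ or $\SO(V)$, and let $z$ act on $V_i$ with weight $i$. Then
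$$
G=G_0\times\prod_{i=1}^k\GL(V_i),\qquad\bg_1=\bigoplus_{i=0}^{k-1}\Hom(V_i,V_{i+1}),
$$
where $G_0$ is $\Sp(V_0)$ or $\SO(V_0)$.

Given a triple as above, write $V=\bigoplus M_{d,j}\otimes\C^d$, where $\C^d$ is the simple $\mathfrak{sl}_2$-module of dimension $d$ and $2z-h$ acts on the summand by $j$. If $j=0$, then $h$ has even eigenvalues on the summand. So $d$ is odd, and $M_{d,0}$ carries a form of the same type as $V$.

In the symplectic case the centralizer of the triple is $\prod_{d,\,j>0}\GL(M_{d,j})\times\prod_d\Sp(M_{d,0})$, which is connected. Hence the Coulomb branch is smooth for all dimensions of the $V_i$.

In the orthogonal case the last factor is replaced by $\mathrm S(\prod_d\mathrm O(M_{d,0}))$. Suppose that $V_1\ne0$ and $\dim V_0\ge2$. Take $v$ with a single nontrivial Jordan block, of size three and lying in degrees $-1,0,1$. Then $M_{3,0}$ and $M_{1,0}$ are both nonzero, so the stabilizer is disconnected and the Coulomb branch is singular. In both cases the Higgs branch is a point.
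\end{example}

\begin{remark}\label{rem:notadm}
Admissibility does not follow from finiteness of orbits. The group $\Sp_4\times(\C^\times)^3$ contains the scalars and has finitely many orbits on triples of vectors in $\C^4$. Take three pairwise independent vectors in a symplectic plane. Their orbit is not open, but the identity component of its stabilizer lies in $\Sp_4$. So there is no test pair, and Theorem \ref{thm:main} does not apply.
\end{remark}

\end{document}
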